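\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Curves of Constant Curvature]{A Short Proof of the Parametric $h$-Principle\\ for Curves of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghomi and Raffaelli that a homotopy of curves with nonvanishing curvature in $\R^{n\geq 3}$, whose end curves have constant curvature, may be $\C^1$-approximated, with fixed ends, by a homotopy of curves with constant curvature. The tantrices are lengthened by a single explicit zigzag, and the resulting curves are closed by the contraction mapping principle. No convex geometry or transversality is needed.
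\end{abstract}

\maketitle

\section{Introduction}
Ghomi and Raffaelli \cite{GR} showed that closed curves of constant curvature in Euclidean space fall into the same homotopy and isotopy classes as closed curves of nonvanishing curvature. They derived this from an approximation theorem for homotopies. Here we give a short and elementary proof of that theorem.

We follow the notation of \cite{GR}. Thus $\Gamma$ is a compact interval or a circle, $|\cdot|_k$ is the $\C^k$-norm, and $\Imm^k(\Gamma,\R^n)$ is the set of $\C^k$ \emph{curves}, i.e., $\C^k$ maps $f\colon\Gamma\to\R^n$ with $f'\neq0$. A curve $f$ has \emph{tantrix} $T:=f'/|f'|$ and, when $k\geq2$, \emph{curvature} $\kappa:=|T'|/|f'|$. A family of curves $f_t$, $t\in[0,1]$, which is continuous in the $\C^\ell$-norm is a \emph{$\C^\ell$-homotopy}.

\begin{thm}[Ghomi--Raffaelli {\cite[Thm.~1.1]{GR}}]\label{thm:main}
Let $k\geq2$, $n\geq3$, and $\epsilon>0$. Suppose that the curves of a $\C^2$-homotopy $f_t\in\Imm^k(\Gamma,\R^n)$ have nonvanishing curvature, which is constant for $t=0$, $1$. Then $f_0$ is joined to $f_1$ by a $\C^2$-homotopy $\tilde f_t\in\Imm^k(\Gamma,\R^n)$ such that each $\tilde f_t$ has constant curvature and $|\tilde f_t-f_t|_1\leq\epsilon$.
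\end{thm}

As in \cite{GR}, the value of the curvature may depend on $t$. The theorem is a parametric, relative, $\C^1$-dense $h$-principle in the sense of \cite{gromov,EM}. Our proof also gives $|\tilde f_t'|=|f_t'|$, and allows any number of parameters (Note \ref{note:cube}). As explained in \cite[Sec.~1]{GR}, Theorem \ref{thm:main} combines with results of Feldman \cite{feldman}, Rosenberg \cite{rosenberg}, and Gluck--Pan \cite{gluck-pan} to give:

\begin{cor}[\cite{GR}]
Two closed $\C^{k\geq2}$ curves of constant curvature in $\R^3$ are $\C^2$-homotopic through such curves exactly when their self-linking numbers agree mod $2$. Two $\C^{k\geq 2}$ knots of constant curvature are $\C^2$-isotopic through such knots exactly when they are isotopic and have the same self-linking number.
\end{cor}

Any immersed spherical curve $S$ is, up to reparametrization, the tantrix of a curve of constant curvature. If $S$ is closed, then that curve closes up precisely when $\int_\Gamma S|S'|=0$. So one has to lengthen the tantrices of $f_t$ and meet this closing condition, continuously in $t$, by perturbations which die out in the $\C^1$-norm as $t\to0$, $1$. In \cite{GR} the closing condition is met by distributing the extra length among selected points of the tantrix. This calls for tantrices whose convex hulls have interior points. Accordingly, that proof uses jet transversality, parametric versions of the theorems of Carath\'eodory and Steinitz, perturbations of circular arcs with exactly prescribed length and center of mass, and a preliminary deformation of $f_0$ and $f_1$.

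We avoid these steps by adding a small constant vector $\xi$ to the velocity of the curve. This opens a gap $\xi$ between its ends, in any direction we like, whatever the shape of the tantrix. We then lengthen the new tantrix by a zigzag, with no regard to closing. A fine zigzag changes the gap by an error which is $\C^1$-small as a function of $\xi$. So exactly one small $\xi$ cancels the error, and it depends continuously on $t$. The ends of the homotopy are handled by letting the range of $\xi$ shrink to $0$.

Several ingredients come from earlier work. The passage to spherical curves is due to Fenchel \cite{fenchel}, and is the basis of \cite{ghomi,GR}. Normal oscillations governed by the square root of a defect originate with Nash and Kuiper \cite{nash,kuiper}, and were applied to curvature by Wasem \cite{wasem}; sawtooth profiles are a standard device of convex integration. Oscillations projected radially to the sphere, with a wavelength chosen continuously in $t$, appear in \cite[Sec.~3]{GR} for circular arcs. The closest precedent for our closing argument is in the nonparametric results of Ghomi and Raffaelli \cite{GR-torsion,GR-prescribed}, who also use a family of spherical curves indexed by a ball. There the ball lies in the convex hull of the tantrix, and a solution is found by degree theory, which does not provide a continuous choice.

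Section \ref{sec:int} describes how to recover a curve of constant curvature from a spherical curve, and Section \ref{sec:corr} constructs the zigzags. The two are put together in Section \ref{sec:proof} to prove Theorem \ref{thm:main}. For the first examples of knots of constant curvature, which were of class $\C^2$, see \cite{koch,mcatee}. Smooth examples in all isotopy classes, and the nonparametric case of Theorem \ref{thm:main}, are due to Ghomi \cite{ghomi}.

\section{Integration of Spherical Curves}\label{sec:int}
After an affine change of parameter, $\Gamma=[0,1]$ or $\R/\Z$. Primes denote derivatives with respect to $s\in\Gamma$, and \emph{smooth} means $\C^\infty$. The normalized arclength of a curve $h$,
$$
\sigma_h(s):=\frac{1}{\length(h)}\int_0^s|h'|,
$$
is a diffeomorphism of $\Gamma$ of the same class as $h$. We call $S\in\Imm^1(\Gamma,\S^{n-1})$ \emph{admissible} if either $\Gamma$ is an interval or $\int_\Gamma S|S'|=0$. For a curve $f$ and an admissible $S$, set
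$$
\phi:=\sigma_S^{-1}\circ\sigma_f,\qquad\qquad f^S(s):=f(0)+\int_0^s|f'|\,(S\circ\phi).
$$

\begin{lem}\label{lem:int}
Let $f\in\Imm^{k\geq2}(\Gamma,\R^n)$ have tantrix $T$ and curvature $\kappa$, and let $S\in\Imm^{k-1}(\Gamma,\S^{n-1})$ be admissible. Then:
\begin{enumerate}
\item $f^S\in\Imm^k(\Gamma,\R^n)$, and $f^S$ has speed $|f'|$ and constant curvature.
\item If $\kappa$ is a positive constant, then $T$ is admissible and $f^T=f$.
\item The map $(f,S)\mapsto f^S$ is continuous from $\C^2\times\C^1$ to $\C^2$.
\item For any constant $c>0$,
$$
|f^S-f|_1\leq 2|f'|_0\left(|S-T|_0+2|\kappa|_0\int_\Gamma\left|\frac{|S'|}{c}-|f'|\right|\right).
$$
\end{enumerate}
\end{lem}
\begin{proof}
The derivative $|f'|(S\circ\phi)$ of $f^S$ is $\C^{k-1}$ and has norm $|f'|$. Differentiating $\sigma_S\circ\phi=\sigma_f$ gives
$$
|(S\circ\phi)'|=\tilde\kappa\,|f'|,\qquad\text{where}\qquad \tilde\kappa:=\length(S)/\length(f).
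$$
So $f^S$ has constant curvature $\tilde\kappa$. Furthermore $\int_\Gamma|f'|(S\circ\phi)=\tilde\kappa^{-1}\int_\Gamma S|S'|$ by a change of variables, so $f^S$ closes up when $\Gamma$ is a circle. This proves (i). If $\kappa$ is a positive constant, then $T|T'|=\kappa f'$ and $\sigma_T=\sigma_f$, which yields (ii). Item (iii) holds since composition, and inversion of diffeomorphisms, are continuous in the $\C^1$ topology.

For (iv), let $e$ denote the integral in the statement, and set $L:=\length(f)$, $M:=\length(S)/c$. Then $|M\sigma_S-L\sigma_f|\leq e$ on $[0,1]$. In particular $|M-L|\leq e$, and so $L|\sigma_S-\sigma_f|\leq2e$. Evaluating at $\phi(s)$, we obtain
$$
L\,\big|\sigma_f(s)-\sigma_f(\phi(s))\big|\leq2e.
$$
The left side is the length of $f$ between $s$ and $\phi(s)$. Hence $|T\circ\phi-T|_0\leq2|\kappa|_0e$, and so $|S\circ\phi-T|_0\leq|S-T|_0+2|\kappa|_0e$. Now (iv) follows, since $f^S-f$ vanishes at $0$ and has derivative $|f'|(S\circ\phi-T)$.
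\end{proof}

\section{Corrugation of Spherical Curves}\label{sec:corr}
In this section we raise the speed of a family of spherical curves to approximately any greater function. We use a rounded sawtooth, whose last tooth is allowed to be smaller than the rest so that the wavelength can vary continuously on a circle.

\begin{lem}\label{lem:zigzag}
There are smooth functions $w_\lambda\colon\R/\Z\to\R$, $\lambda\in(0,1)$, depending continuously on $\lambda$ in the $\C^1$-norm, such that $|w_\lambda|\leq\lambda$, $|w_\lambda'|\leq1$, and $|w'_\lambda|=1$ outside a set of measure at most $8\lambda$.
\end{lem}
\begin{proof}
Set $d_\lambda(s):=\dist(s,\lambda\Z\cup\{1\})$ for $s\in[0,1]$, and extend $d_\lambda$ periodically. This function is continuous in $(\lambda,s)$ and bounded by $\lambda$. It is piecewise linear in $s$, with slopes $\pm1$ and $2\lceil1/\lambda\rceil\leq4/\lambda$ corners per period. Fix a smooth function $\theta\geq0$ with support in $[-1,1]$ and integral $1$, and set $\theta_\lambda(s):=\lambda^{-2}\theta(s/\lambda^2)$ and $w_\lambda:=d_\lambda*\theta_\lambda$. Then $|w_\lambda|\leq\lambda$, and
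$$
w_\lambda'=d_\lambda*\theta_\lambda'=d_\lambda'*\theta_\lambda.
$$
The first expression gives continuity in $\lambda$. The second shows that $|w_\lambda'|\leq1$, with equality except within distance $\lambda^2$ of a corner.
\end{proof}

Let $D\subset\R^n$ be the closed unit ball, and $\Omega:=(0,1)\times D\times\Gamma$, with coordinates $(t,x,s)$. We regard a map on $\Omega$ as a family of maps on $\Gamma$ indexed by $(t,x)$, and often omit these indices.

\begin{prop}\label{prop:corr}
Let $T\colon\Omega\to\S^{n-1}$, $n\geq3$, and $v\colon\Omega\to\R$ be smooth maps with $v>|T'|>0$, and let $\eta_t>0$ be continuous in $t\in(0,1)$. Then there are curves $S=S_{t,x}\in\Imm^\infty(\Gamma,\S^{n-1})$, depending continuously on $(t,x)$ in the $\C^1$-norm, such that:
\begin{enumerate}
\item $|S-T|\leq\eta_t$ and $|S'-T'|\leq\sqrt{v^2-|T'|^2}+\eta_t$ at every point of $\Omega$.
\item $\int_\Gamma\big||S'|-v\big|\leq\eta_t$.
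\item $E_t(x):=\int_\Gamma\big(S|S'|-Tv\big)$ is smooth in $x$, and both $|E_t|$ and the operator norm of $\partial_xE_t$ are at most $\eta_t$ on $D$.
\end{enumerate}
\end{prop}
\begin{proof}
There is a smooth unit vector field $B\colon\Omega\to\R^n$ orthogonal to $T$ and $T'$. For $n=3$ take $B:=T\times T'/|T'|$. In general, the vectors orthogonal to $T$ and $T'$ form a bundle of rank $n-2\geq1$ over $\Omega$. It is orientable, because its orthogonal complement is framed by $T$, $T'$. Hence it is trivial, because $\Omega$ is homotopy equivalent to a point or a circle.

Set $V:=\sqrt{v^2-|T'|^2}\,B$, and define smooth functions of $(t,x,s)\in\Omega$ and two further real variables $y$, $z$ by
$$
P(y):=\frac{T+yV}{|T+yV|},\qquad\qquad Q(y,z):=\partial_sP(y)+z\,\partial_yP(y).
$$
Since $T$, $T'$, $V$ are mutually orthogonal, $|T+yV|\geq1$, and
\begin{equation}\label{eq:PQ}
P(0)=T,\qquad Q(0,z)=T'+zV\neq0,\qquad |Q(0,\pm1)|=v.
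\end{equation}
The corrugated curves and their derivatives are
$$
S^\lambda:=P(w_\lambda),\qquad\qquad (S^\lambda)'=Q(w_\lambda,w_\lambda').
$$

First let $t$ range over a compact subinterval of $(0,1)$; the estimates in this paragraph are then uniform in $(t,x,s)$. By \eqref{eq:PQ} there is $y_0>0$ such that $Q\neq0$ on the compact region where $|y|\leq y_0$ and $|z|\leq1$. So for $\lambda\leq y_0$ the curves $S^\lambda$ are immersed, and
$$
S^\lambda=T+O(\lambda),\qquad\qquad (S^\lambda)'=T'+w_\lambda'V+O(\lambda).
$$
This gives (i) for small $\lambda$. Next, the three functions
$$
|Q|-v,\qquad\quad P|Q|-Tv,\qquad\quad \partial_x\big(P|Q|-Tv\big)
$$
are smooth on the same region. By \eqref{eq:PQ}, the first two vanish for all $(t,x,s)$ when $(y,z)=(0,\pm1)$, and therefore so does the third. Substitute $(y,z)=(w_\lambda,w_\lambda')$. Then each function is $O(\lambda)$ where $|w_\lambda'|=1$, and is $O(1)$ on the rest of $\Gamma$, which has measure at most $8\lambda$. So each has $L^1$-norm $O(\lambda)$ on $\Gamma$. The second function integrates to $E_t$, and the third to $\partial_xE_t$, because $w_\lambda$ does not depend on $x$. This gives (ii) and (iii) for small $\lambda$.

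Thus $(0,1)$ has a locally finite cover by open intervals $U_j$, with constants $\lambda_j\in(0,1)$, such that $S^\lambda$ is immersed and satisfies (i)--(iii) whenever $t\in U_j$ and $\lambda\leq\lambda_j$. Let $\psi_j$ be a partition of unity subordinate to $U_j$, and set $\lambda(t):=\sum\psi_j(t)\lambda_j$. For each $t$ we have $\lambda(t)\leq\lambda_j$ for some $j$ with $t\in U_j$. So $S:=S^{\lambda(t)}$ is the desired family.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}
Let $f_t$ be as in Theorem \ref{thm:main}, with tantrix $T_t$ and curvature $\kappa_t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are three stages: (I) we shift the velocities and corrugate the resulting tantrices; (II) we select the shift which closes the curve; (III) we integrate.

\smallskip
\textbf{(I)}
Let $\delta\in(0,1)$ be small, and set $\delta_t:=\delta\,t(1-t)$. There are maps $g_t\colon\Gamma\to\R^n$, smooth in $(t,s)\in(0,1)\times\Gamma$, with $|g_t-f_t|_2<\delta_t$. Indeed, near any given $t\in(0,1)$ a single smooth map satisfies this inequality, and these maps may be combined by a smooth partition of unity on $(0,1)$. Define, on $\Omega$,
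$$
u:=g_t'+\delta_t\,x,\qquad\quad \ol T:=\frac{u}{|u|},\qquad\quad \ol\kappa:=\frac{|\ol T'|}{|u|}.
$$
Then $|u-f_t'|_1\leq2\delta_t$. The pairs $(f_t'(s),f_t''(s))$ are linearly independent and form a compact set. So, for small $\delta$, we have $u\neq0$, $\ol\kappa>0$, and
\begin{equation}\label{eq:close}
|\ol T-T_t|_1\leq C\delta_t,\qquad\qquad |\ol\kappa-\kappa_t|_0\leq C\delta_t.
\end{equation}
Here $C>0$, like the constants implicit in $O(\delta_t)$ below, depends only on the given homotopy. By another partition of unity, choose $c_t$, smooth in $t\in(0,1)$, with
$$
|\kappa_t|_0+C\delta_t<c_t<|\kappa_t|_0+2C\delta_t,
$$
and set $v:=c_t|u|$. Then $c_t>\ol\kappa$, that is, $v>|\ol T'|$. Since $\kappa_0$ and $\kappa_1$ are constant,
\begin{equation}\label{eq:defect}
v^2-|\ol T'|^2=|u|^2\big(c_t^2-\ol\kappa^2\big)\longrightarrow0\qquad\text{as}\quad t\to0,\,1,
\end{equation}
uniformly in $(x,s)$. Apply Proposition \ref{prop:corr} to $\ol T$ and $v$, with $\eta_t:=c_t\delta_t/2=O(\delta_t)$, to obtain $S_{t,x}$ and $E_t$.

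\smallskip
\textbf{(II)}
We find a continuous path $x_t\in D$, $t\in(0,1)$, such that $S_t:=S_{t,x_t}$ is admissible. If $\Gamma$ is an interval, take $x_t:=0$. If $\Gamma$ is a circle, then $\int_\Gamma g_t'=0$. Since $\ol Tv=c_tu$, it follows that
$$
\int_\Gamma S_{t,x}|S_{t,x}'|=c_t\int_\Gamma u+E_t(x)=c_t\delta_t\,x+E_t(x).
$$
So $S_{t,x}$ is admissible if and only if $x$ is a fixed point of $\Phi_t:=-E_t/(c_t\delta_t)$. By Proposition \ref{prop:corr}(iii), $\Phi_t$ maps $D$ into itself with Lipschitz constant $1/2$. Hence it has a unique fixed point $x_t$. This point depends continuously on $t$, since
$$
|x_t-x_r|\leq2\,|\Phi_t(x_r)-\Phi_r(x_r)|\longrightarrow0\qquad\text{as}\quad t\to r\in(0,1).
$$

\smallskip
\textbf{(III)}
By Proposition \ref{prop:corr}(i), together with \eqref{eq:close} and \eqref{eq:defect},
$$
|S_t-T_t|_0=O(\delta_t),\qquad\text{and}\qquad |S_t-T_t|_1\longrightarrow0\quad\text{as}\quad t\to0,\,1.
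$$
So setting $S_0:=T_0$ and $S_1:=T_1$ extends $S_t$ to a $\C^1$-homotopy of admissible curves. Define
$$
\tilde f_t:=(f_t)^{S_t}.
$$
By Lemma \ref{lem:int}(i)--(iii), $\tilde f_t\in\Imm^k(\Gamma,\R^n)$ is a $\C^2$-homotopy from $f_0$ to $f_1$ through curves of constant curvature. Finally, for $t\in(0,1)$, Proposition \ref{prop:corr}(ii) gives
$$
\int_\Gamma\left|\frac{|S_t'|}{c_t}-|f_t'|\right|\leq\frac{\eta_t}{c_t}+|u-f_t'|_0\leq3\delta_t.
$$
Hence $|\tilde f_t-f_t|_1=O(\delta_t)$ by Lemma \ref{lem:int}(iv), and this is at most $\epsilon$ once $\delta$ is small.
\end{proof}

\begin{note}\label{note:cube}
Theorem \ref{thm:main} remains true when $t$ ranges over a cube $[0,1]^m$ and $f_t$ has constant curvature for $t$ on the boundary of the cube, where we then obtain $\tilde f_t=f_t$. In the proof, replace $(0,1)$ by the open cube, its subintervals by subcubes, and $t(1-t)$ by $\prod t_i(1-t_i)$, and let $t$ tend to the boundary instead of $0$, $1$. Since $\Omega$ is still homotopy equivalent to $\Gamma$, nothing else changes.
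\end{note}

\begin{thebibliography}{99}

\bibitem{EM}
Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics, vol.~48, American Mathematical Society, 2002.

\bibitem{feldman}
E. A. Feldman, \emph{Deformations of closed space curves}, J. Differential Geometry \textbf{2} (1968), 67--75.

\bibitem{fenchel}
W. Fenchel, \emph{Geschlossene Raumkurven mit vorgeschriebenem Tangentenbild}, Jahresber. Deutsch. Math.-Verein. \textbf{39} (1930).

\bibitem{ghomi}
M. Ghomi, \emph{$h$-Principles for curves and knots of constant curvature}, Geom. Dedicata \textbf{127} (2007), 19--35.

\bibitem{GR}
M. Ghomi and M. Raffaelli, \emph{Deformations of curves with constant curvature}, arXiv:2407.01729.

\bibitem{GR-torsion}
M. Ghomi and M. Raffaelli, \emph{$h$-Principles for curves and knots of constant torsion}, Comment. Math. Helv. (2026), DOI 10.4171/CMH/622; arXiv:2410.06027.

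\bibitem{GR-prescribed}
M. Ghomi and M. Raffaelli, \emph{$h$-Principles for smooth curves and knots with prescribed curvature}, arXiv:2510.05275.

\bibitem{gluck-pan}
H. Gluck and L.-H. Pan, \emph{Embedding and knotting of positive curvature surfaces in $3$-space}, Topology \textbf{37} (1998), 851--873.

\bibitem{gromov}
M. Gromov, \emph{Partial differential relations}, Springer-Verlag, 1986.

\bibitem{koch}
R. Koch and C. Engelhardt, \emph{Closed space curves of constant curvature consisting of arcs of circular helices}, J. Geom. Graph. \textbf{2} (1998), 17--31.

\bibitem{kuiper}
N. H. Kuiper, \emph{On $C^1$-isometric imbeddings. I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{mcatee}
J. M. McAtee Ganatra, \emph{Knots of constant curvature}, J. Knot Theory Ramifications \textbf{16} (2007), 461--470.

\bibitem{nash}
J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

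\bibitem{rosenberg}
H. Rosenberg, \emph{Hypersurfaces of constant curvature in space forms}, Bull. Sci. Math. \textbf{117} (1993), 211--239.

\bibitem{wasem}
M. Wasem, \emph{$h$-Principle for curves with prescribed curvature}, Geom. Dedicata \textbf{184} (2016), 135--142; arXiv:1510.01954.

\end{thebibliography}

\end{document}
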